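\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DontPrintSemicolon
\SetKwFor{PFor}{for all}{do in parallel}{end}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\NC}{\mathbf{NC}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\comp}{\mathtt{comp}}
\newcommand{\step}{\mathtt{step}}
\newcommand{\Av}{\mathtt{Av}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\rank}{\mathtt{rank}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Partial}{\textsc{FirePartial}}
\newcommand{\Complete}{\textsc{FireComplete}}

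\title{Parallel Winner Prediction for Infinite Games\\ on Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Games of infinite duration, such as B\"uchi and parity games, are a central tool in verification and synthesis. Predicting their winner is $\PP$-hard. Algorithms of polylogarithmic depth are known on graphs of bounded treewidth, but the question has remained open on planar graphs, even for the B\"uchi objective.

On graphs of bounded genus, we show that parity games with any fixed number $d$ of priorities can be solved in $\NC^{2d+2}$. The same holds for every winning condition given by a Zielonka tree with $d$ levels. We view a winning region as the final state of a firing process in which whole subgames fire at once. Instead of simulating the process, we turn paths of a spanning tree into sinks and verify that they never fire. This adapts the vertex removal scheme that Chang et al.\ introduced for sandpiles.

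On graphs that exclude any fixed minor, we obtain $\NC^{3d+2}$. Hence, unless $\PP=\NC$, these games are in $\NC$ on a minor-closed class exactly when the class omits some graph. Our algorithms need no embedding or decomposition of the input, and they extend to the qualitative analysis of stochastic games.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

\emph{Games of infinite duration} entered computer science through Church's synthesis problem, which B\"uchi and Landweber solved in 1969 \cite{BL69}. They describe a system that must react to its environment forever. They underlie the theory of tree automata and model checking for the modal $\mu$-calculus \cite{EJ91,GTW02}, the synthesis of controllers \cite{PPS06}, and the verification of probabilistic systems \cite{dA97}.

In such a game, a token moves along the edges of a finite directed graph. Each vertex belongs to one of two players, who chooses the next edge there. A \emph{stochastic} game may also have vertices at which the edge is chosen at random. The winner depends on the set of vertices visited infinitely often. In a \emph{B\"uchi game}, player $0$ wins if this set meets a given target. In a \emph{parity game}, vertices carry priorities, and player $0$ wins if the largest priority in this set is even. The basic algorithmic question is the following.

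\begin{problem}[Winner Prediction]\label{prob:main}
Given a game, determine for each vertex which player wins from it. If the game is stochastic, determine whether the optimal winning probability is $0$, $1$, or strictly between.
\end{problem}

Research on this problem follows two lines. The first seeks fast sequential algorithms. It has produced polynomial time for a fixed number of priorities \cite{Zie98} and quasipolynomial time in general \cite{CJK17}. The second asks when the winner can be found in $\NC$, that is, in polylogarithmic depth and polynomial size. This requires a restriction on the graph unless $\PP=\NC$, because B\"uchi games are already $\PP$-hard \cite{Imm81}.

The second line has been much less successful. Bounded treewidth suffices \cite{FS13,Gan15}. Planar graphs have unbounded treewidth, and the published parallel algorithms that exploit planarity treat games without cycles, where infinite plays do not arise. To our knowledge, no $\NC$ algorithm was known for B\"uchi games on planar graphs, or even on grids.

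\subsection{Results}

We treat graphs on surfaces first and then all graphs with an excluded minor. The restrictions refer to the underlying undirected graph. The winning condition is given as a \emph{Zielonka tree} (Definition~\ref{def:ztree}), and our parameter is the number $d$ of its levels. For a parity game, $d$ is the number of priorities. We write $n$ for the size of the input.

\subsubsection{Winner Prediction on Surfaces}

\begin{theorem}[Winner Prediction on Surfaces]\label{thm:genus}
Fix $g$ and $d$. On graphs of Euler genus at most $g$, Problem~\ref{prob:main} for Zielonka trees with at most $d$ levels is in $\NC^{2d+2}$ for two-player games, and in $\NC^{2d+4}$ for stochastic games.
\end{theorem}

Our starting point is the work of Chang, Chen, Munro, Peng, Shi and Zheng on sandpiles \cite{CCM23}. They avoid simulation by \emph{vertex removal}. They guess how often some vertices fire, replace these vertices by sinks, solve what remains, and test the guess with the least action principle. Each removed vertex multiplies their running time by $O(\log n)$, so the removed set must be small.

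A planar graph need not have small separators. However, the complement of a connected set can always be cut apart by a few paths of any fixed spanning tree. If the connected set is a cluster of fired vertices, then it never spreads to those paths. The guess on them is simply zero, and there are only polynomially many guesses to try. We show that this works even when the units that fire are subgames of unbounded size. That is what allows us to nest the method, once for each level of the winning condition.

\subsubsection{Winner Prediction on Minor-Free Graphs}

\begin{theorem}[Winner Prediction on Minor-Free Graphs]\label{thm:minor}
Fix $h$ and $d$. On $K_h$-minor-free graphs, Problem~\ref{prob:main} for Zielonka trees with at most $d$ levels is in $\NC^{3d+2}$ for two-player games, and in $\NC^{3d+5}$ for stochastic games.
\end{theorem}

Here we also use the other idea of \cite{CCM23}: a part of the graph with a small boundary is summarized by its response to that boundary. Table~\ref{tab:results} lists the consequences for the usual objectives, which are derived in Section~\ref{sec:other}.

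\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}\hline
\textbf{Objective} & \textbf{Levels} & \textbf{Bounded Genus} & \textbf{Minor-Free}\\\hline
B\"uchi, generalized B\"uchi & $2$ & $\NC^{6}$ & $\NC^{8}$\\\hline
GR(1) & $3$ & $\NC^{8}$ & $\NC^{11}$\\\hline
parity with $d$ priorities & $d$ & $\NC^{2d+2}$ & $\NC^{3d+2}$\\\hline
Muller with $c$ colors & $c$ & $\NC^{2c+2}$ & $\NC^{3c+2}$\\\hline
Rabin, Streett with $r$ pairs & $2r+1$ & $\NC^{4r+4}$ & $\NC^{6r+5}$\\\hline
\end{tabular}
\caption{Bounds for Two-Player Games ($d$, $c$ and $r$ are fixed)}\label{tab:results}
\end{table}

The excluded minor cannot be dispensed with.

\begin{corollary}[Dichotomy]\label{cor:dich}
Fix $d\ge2$ and a minor-closed class of graphs. Parity games with $d$ priorities on this class are in $\NC$ if the class omits some graph, and are $\PP$-complete otherwise.
\end{corollary}

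\paragraph{Limitations} Our circuits have size $n^{O(d)}$, with a large hidden constant that depends on $g$ or $h$. We do not settle planar parity games with an unbounded number of priorities. We also do not compute winning probabilities that lie strictly between $0$ and $1$.

\subsection{Related Work}

\paragraph{Games on Structured Graphs} Obdr\v{z}\'alek \cite{Obd03} solved parity games of bounded treewidth in polynomial time. Fearnley and Schewe \cite{FS13} placed them in $\NC^2$, and Ganardi \cite{Gan15} improved this to $\mathbf{LogCFL}$. These results allow any number of priorities, but they record information about each vertex of a separator. Our reduction in Section~\ref{sec:games} is a form of the McNaughton--Zielonka recursion \cite{McN93,Zie98}. What is new is that its loops can be collapsed to polylogarithmic depth.

\paragraph{Monotone Circuits} A game without cycles is a monotone circuit. Planar monotone circuits can be evaluated in $\NC$ \cite{Yan91,DK95}, and Limaye, Mahajan and Sarma \cite{LMS09} gave the bound $\mathbf{SAC}^2$ and an extension to the torus. Datta and Gupta \cite{DG22} handled bounded genus when the inputs lie on few faces. We do not improve the bounds for these special cases. Our merging phase follows Bor\r{u}vka's pattern, and is close in spirit to the reduction of the number of input faces in \cite{DK95,LMS09}.

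\paragraph{Sandpiles and Decompositions} The least action principle is stated in \cite{FLP10}. The intuition that a connected fired set screens one part of the plane from another appears in the no-crossing theorem of Gajardo and Goles \cite{GG06}. Tree decompositions whose bags consist of a few root paths are due to Eppstein \cite{Epp00} and to Dujmovi\'c, Morin and Wood \cite{DMW17}. Balancing a tree decomposition is a standard device \cite{Bod88}. We prove the versions we need in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be an undirected graph with vertex set $V$, where $|V|\le n$, and put $\ell=\lfloor\log_2 n\rfloor$. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. Connectivity and components of $X$ refer to $G[X]$, and connected sets are nonempty. We write $\comp_x(X)$ for the component of $X$ containing $x$, or $\varnothing$ if $x\notin X$. A \emph{root path} of a rooted tree is the path from a vertex to the root.

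Circuits are logspace-uniform and have bounded fan-in. Components and spanning forests can be computed in depth $O(\log^2 n)$. We may assume that a tree decomposition has at most $n$ nodes, by contracting each tree edge at which one bag contains the other.

A \emph{game} is a finite digraph in which every vertex has an outgoing edge and is either random or owned by player $0$ or $1$. Random vertices give positive probability to all their edges. The winner of a play is a function of the set of vertices it visits infinitely often. The \emph{value} $\val_p(v)$ is the supremum of the winning probabilities that player $p$ can guarantee from $v$. To \emph{stop} a game at some vertices is to make them absorbing and to declare a winner for each. The result is again a game.

\begin{theorem}[\cite{Mar98,Cha07,GH10}]\label{thm:det}
In every game, $\val_0+\val_1=1$ and both players have optimal strategies. A player who has positive value at some vertex has value $1$ at some vertex.
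\end{theorem}

In particular, all values are $0$ or $1$ if there are no random vertices. Also, an optimal strategy started at a vertex of value $1$ almost surely visits only vertices of value $1$. Otherwise the opponent could switch to an optimal strategy at the first other vertex.

\begin{definition}[Zielonka tree]\label{def:ztree}
A Zielonka tree for a game is a rooted tree whose nodes $t$ carry a vertex set $\Gamma_t$ and a player $w(t)$. The root carries all vertices. Each child $s$ of $t$ has $\Gamma_s\subseteq\Gamma_t$ and $w(s)\ne w(t)$. If the set of vertices that a play visits infinitely often lies in $\Gamma_t$, but in $\Gamma_s$ for no child $s$, then $w(t)$ wins the play.
\end{definition}

We will reduce games to the following process, in which connected sets of vertices fire together and each vertex fires at most once.

\begin{definition}[Block-firing system]
A block-firing system on $G$ is a relation ``$X$ \emph{enables} $D$'' between sets $X\subseteq V$ and connected sets $D\subseteq V\setminus X$, called \emph{blocks}, such that for all $Y\subseteq V$:
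\begin{equation}\label{ax}\tag{$\star$}
\parbox{0.82\textwidth}{if $X$ enables $D$, $D'$ is a component of $D\setminus Y$, and $X\cap N(D')\subseteq Y$, then $Y$ enables $D'$.}
\end{equation}
\end{definition}

Given a set $Z$ of \emph{sinks}, which are not allowed to fire, let
\[
T_Z(X)=X\cup\bigcup\{D: X\text{ enables }D,\ D\cap Z=\varnothing\},\qquad T=T_\varnothing.
\]
By \eqref{ax}, $T_Z(X)$ is increasing in $X$. It is clearly decreasing in $Z$. A set is \emph{stable} if it enables no block. Iterating $T$ from $\varnothing$ gives the least stable set, which we call the \emph{final set} $F$.

Our algorithms access a system only through \emph{oracle gates} that compute $(X,Z)\mapsto T_Z(X)$. We say that a circuit uses $m$ \emph{rounds} if it has polynomial size and consists of $m$ layers of oracle gates, with Boolean circuits of depth $O(\log^2 n)$ before, between and after them.

\subsection{Local Behavior of Block Firing}

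A set is \emph{legal} if it is a union $D_1\cup\dots\cup D_m$ in which each $D_j$ is enabled by a subset of $D_1\cup\dots\cup D_{j-1}$. Unions of legal sets are legal, and a legal set stays legal when we add blocks that it enables. In particular, $F$ is legal.

\begin{lemma}[First block]\label{lem:first}
Let $L$ be legal and let $C,M\subseteq V$. If $L\cap N(C)\subseteq M$ and $L\cap C\not\subseteq M$, then $M$ enables a block inside $(L\cap C)\setminus M$.
\end{lemma}

\begin{proof}
Let $D_j$ be the first block of $L$ that meets $C\setminus M$, and let $X\subseteq D_1\cup\dots\cup D_{j-1}$ enable it. Let $D'$ be a component of $D_j\setminus M$ that meets $C$. It avoids $N(C)$, so $D'\subseteq C$. We have $X\cap C\subseteq M$ by the choice of $j$, and $X\cap N(C)\subseteq M$ by assumption. Thus $X\cap N(D')\subseteq M$, and \eqref{ax} applies.
\end{proof}

Taking $C=V$ gives the least action principle: every legal set lies in every stable set. So a set that is both legal and stable equals $F$.

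\begin{definition}[Response]
Let $C\subseteq V$ and $B\subseteq V\setminus C$. In the \emph{system induced on $C$ by $B$}, a set $X\subseteq C$ enables $D\subseteq C$ if $B\cup X$ enables $D$ in the original system. Its final set is the \emph{response} $R(C,B)$.
\end{definition}

The induced system is a block-firing system on $G[C]$, and its oracle is $C\cap T_{Z\cup(V\setminus C)}(B\cup X)$. By \eqref{ax}, the response depends only on $B\cap N(C)$ and is increasing in that set.

\begin{lemma}\label{lem:local}
If $L$ is legal, then $L\cap C\subseteq R(C,L\setminus C)$. If $B\subseteq F\setminus C$, then $R(C,B)\subseteq F$. Hence $F\cap C=R(C,F\setminus C)$.
\end{lemma}

\begin{proof}
The set $M=(L\setminus C)\cup R(C,L\setminus C)$ enables no block inside $C$, so Lemma~\ref{lem:first} gives the first claim. The set $F\cap C$ is stable in the system induced by $F\setminus C$, so it contains $R(C,F\setminus C)\supseteq R(C,B)$.
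\end{proof}

\section{Block Firing on Surfaces}\label{sec:surface}

In this section we prove the following theorem.

\begin{theorem}[Block Firing on Surfaces]\label{thm:firegenus}
Fix $g$. The final set of any block-firing system on a graph of Euler genus at most $g$ can be computed in $O(\log^2 n)$ rounds.
\end{theorem}

The algorithm has two phases. Partial firing grows one connected cluster, and complete firing merges the clusters. Both are stated for arbitrary graphs, since we reuse them in Section~\ref{sec:minor}.

\subsection{Partial Firing}\label{sec:partial}

Suppose that a set $S$ has already fired. We follow the activity that spreads from a vertex $x$ and absorbs every part of $S$ that it touches.

\begin{definition}[Avalanche]
Let $\step^S_Z(K)=\comp_x\bigl(T_Z(S\cup K)\setminus Z\bigr)$. The \emph{avalanche} $\Av_Z(S,x)$ is the least fixed point of $\step_Z^S$. We write $\Av$ for $\Av_\varnothing$.
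\end{definition}

Steps and avalanches are increasing in $S$ and decreasing in $Z$, and steps are increasing in $K$. A nonempty avalanche is connected, contains $x$ and avoids $Z$. Since blocks are connected, we have:
\begin{equation}\label{eq:whole}
\text{a block that is enabled by $S\cup K$, avoids $Z$ and meets $\step^S_Z(K)$ lies in $\step^S_Z(K)$.}
\end{equation}
So each step adds whole blocks, and $S\cup\Av_Z(S,x)$ is legal whenever $S$ is.

The next lemma is our form of vertex removal. We guess that the avalanche never reaches $Y$, make $Y$ a set of sinks, and test the guess with one more step.

\begin{lemma}[Removal]\label{lem:removal}
Let $K=\Av_{Z\cup Y}(S,x)$. If $\step^S_Z(K)$ avoids $Y$, then $\Av_Z(S,x)\subseteq K$.
\end{lemma}

\begin{proof}
By \eqref{eq:whole}, every block that contributes to $\step^S_Z(K)$ avoids $Y$. Therefore $\step^S_Z(K)\subseteq\step^S_{Z\cup Y}(K)=K$, and the least fixed point of $\step^S_Z$ lies in $K$.
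\end{proof}

Fix a constant $\kappa$ and any spanning forest $\cT$ of $G$. Let $\cP$ be the family of unions of at most $2\kappa$ paths of $\cT$, including $\varnothing$. It has $n^{O(\kappa)}$ members. For every $Z\in\cP$, Algorithm~\ref{alg:partial} maintains an upper bound $f_r(Z)$ on the avalanche with sinks $Z$. It starts from a table with $f_0(Z)\subseteq V\setminus Z$. In this section we simply take $f_0(Z)=V\setminus Z$.

\begin{algorithm}[H]
\For{$r=0,\dots,2\ell$}{
 \PFor{$Z,Y\in\cP$}{
  $g_r(Z\cup Y)\gets\bigcap\{f_r(Z'):Z'\in\cP,\ Z'\subseteq Z\cup Y\}$\;
  $Y$ \emph{passes} for $Z$ if $\step^S_Z(g_r(Z\cup Y))\cap Y=\varnothing$\;
 }
 \PFor{$Z\in\cP$}{
  $f_{r+1}(Z)\gets\bigcap\{g_r(Z\cup Y):Y\text{ passes for }Z\}$\;
 }
}
\Return $\comp_x(f_{2\ell+1}(\varnothing))$\;
\caption{$\Partial(S,x)$}\label{alg:partial}
\end{algorithm}

The empty set always passes, so $f_{r+1}(Z)\subseteq f_r(Z)$. The algorithm uses $2\ell+1$ rounds. We first show that it loses nothing. Call a table $f$ \emph{safe} if $\Av_Z(S',x)\subseteq f(Z)$ for all $Z\in\cP$ and all legal $S'\subseteq S$.

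\begin{lemma}\label{lem:safe}
If $f_0$ is safe, then $\Partial(S,x)$ contains $\Av(S',x)$ for every legal $S'\subseteq S$.
\end{lemma}

\begin{proof}
Suppose that $f_r$ is safe, and let $K=\Av_{Z\cup Y}(S',x)$. Avalanches are decreasing in their sinks, so $K\subseteq g_r(Z\cup Y)$. If $Y$ passes for $Z$, then $\step^{S'}_Z(K)\subseteq\step^S_Z(g_r(Z\cup Y))$ avoids $Y$. Lemma~\ref{lem:removal} gives $\Av_Z(S',x)\subseteq g_r(Z\cup Y)$. So $f_{r+1}$ is safe. The lemma follows because a nonempty avalanche is connected and contains $x$.
\end{proof}

Next we show that the algorithm does not overshoot. Assume that $S\subseteq F$ and $x\in F$, and put
\[
W=\comp_x(F),\qquad U=\comp_x(V)\setminus W.
\]
Root the tree of $\cT$ that contains $x$ at $x$. For $v\in U$, let $P(v)$ be the path from $v$ towards $x$, stopped just before its first vertex in $W$. For $v\in W$, let $P(v)=\varnothing$. The algorithm does not know $W$, but every $P(v)$ is a path of $\cT$.

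\begin{definition}[Cover]\label{def:cover}
A \emph{$\kappa$-cover} is a tree decomposition $(\beta_t)$ of $G[U]$ with at most $n$ nodes, together with sets $B_t\subseteq\beta_t$ of size at most $\kappa$, such that the sets $Y_t=\bigcup_{v\in B_t}P(v)$ satisfy:
\begin{enumerate}
\item[(C1)] $\beta_s\cap\beta_t\subseteq Y_t$ whenever $s$ and $t$ are adjacent;
\item[(C2)] $f_0(Y_t)\cap\beta_t=\varnothing$.
\end{enumerate}
\end{definition}

To process such a decomposition quickly, we balance it. A \emph{segment} of a tree is a connected set $Q$ of nodes whose set $\partial Q$ of outside neighbors has size at most two. Let $\rank(Q)=2\lfloor\log_2|Q|\rfloor$, plus one if $|\partial Q|=2$. A whole tree with at most $n$ nodes has rank at most $2\ell$.

\begin{lemma}[Balancing]\label{lem:balance}
Every segment $Q$ has a node $t$ such that all components of $Q\setminus\{t\}$ are segments of smaller rank.
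\end{lemma}

Lemma~\ref{lem:balance} is proved in Appendix~\ref{app}. We now come to the main step.

\begin{lemma}\label{lem:clear}
Let $S\subseteq F$ and $x\in F$. If a $\kappa$-cover exists, then $\Partial(S,x)\subseteq W$.
\end{lemma}

\begin{proof}
For a segment $Q$ of the cover, let
\[
Z_Q=\bigcup_{s\in\partial Q}Y_s\in\cP,\qquad C_Q=\Bigl(\bigcup_{t\in Q}\beta_t\Bigr)\setminus Z_Q .
\]
We prove by induction on $r=\rank(Q)$ that $f_{r+1}(Z_Q)$ avoids $C_Q$. For the whole tree this says that $f_{2\ell+1}(\varnothing)$ avoids $U$, which gives the lemma. Write $Z=Z_Q$ and $C=C_Q$. Take $t$ from Lemma~\ref{lem:balance}, and put $Y=Y_t$ and $K=g_r(Z\cup Y)$.

\emph{Step 1: $N(C)\subseteq W\cup Z$.} By (C1), a vertex of $C$ lies in no bag outside $Q$. Its neighbors in $U$ therefore lie in bags of $Q$, and so in $C\cup Z$. All its other neighbors lie in $W$.

\emph{Step 2: $Y\subseteq C\cup Z$.} We have $B_t\subseteq C\cup Z$. The parent of a vertex of $C$ lies in $C\cup Z\cup W$ by Step 1. The parent of a vertex of $Z$ lies in $Z\cup W$. So $P(v)\subseteq C\cup Z$ for each $v\in B_t$.

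\emph{Step 3: $K$ avoids $C\cup Z$.} It avoids $Z$ because $K\subseteq f_0(Z)$. It avoids $\beta_t$ because $K\subseteq f_0(Y)$ and (C2) holds. If $Q'$ is a component of $Q\setminus\{t\}$, then $Z_{Q'}\subseteq Z\cup Y$, so $K\subseteq f_r(Z_{Q'})$. By induction, $K$ avoids $C_{Q'}\cup Z_{Q'}$, which contains every bag of $Q'$.

\emph{Step 4: $\step^S_Z(K)$ avoids $C$.} Suppose not. This set is connected, contains $x\notin C$ and avoids $Z$. By Step 1, it contains a vertex $c\in C$ with a neighbor in $W$. Since $W$ is a component of $F$, we have $c\notin F$, and so $c\notin S$. By Step 3, $c\notin K$. Thus $c$ lies in a block $D$ that avoids $Z$ and is enabled by $S\cup K$.

Let $D'$ be the component of $D\setminus F$ containing $c$. It avoids $W\cup Z$, so $D'\subseteq C$ and $N(D')\subseteq C\cup Z\cup W$. By Step 3,
\[
(S\cup K)\cap N(D')\subseteq S\cup W\subseteq F .
\]
By \eqref{ax}, $F$ enables $D'$. This contradicts the stability of $F$.

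By Steps 2 and 4, $Y$ passes for $Z$. Hence $f_{r+1}(Z)\subseteq K$, which avoids $C$.
\end{proof}

\subsection{Complete Firing}

Different avalanches may jointly enable a block that none of them enables alone. Algorithm~\ref{alg:complete} therefore runs all avalanches in parallel and repeats. We show that each repetition halves the number of clusters that can still grow.

\begin{algorithm}[H]
$S\gets\varnothing$\;
\For{$i=0,\dots,\ell$}{
 $S\gets\bigcup_{x\in T(S)}\Partial(S,x)$\;
}
\Return $S$\;
\caption{\Complete}\label{alg:complete}
\end{algorithm}

\begin{lemma}\label{lem:halve}
Let $S_0=\varnothing$ and $S_{i+1}=\bigcup_{x\in T(S_i)}\Av(S_i,x)$. Every $S_i$ is legal, and $S_{\ell+1}=F$.
\end{lemma}

\begin{proof}
For $x\in T(S_i)$, the avalanche $\Av(S_i,x)$ contains $\comp_x(T(S_i))$. So $S_{i+1}\supseteq T(S_i)$, and $S_{i+1}$ is legal as a union of the legal sets $S_i\cup\Av(S_i,x)$.

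Call a component of $T(S_i)$ \emph{active} if it is not contained in $S_i$. We claim that every active component $C$ of $T(S_{i+1})$ contains at least two active components of $T(S_i)$.

Suppose that it contains at most one. If there is one, pick $x$ in it and let $K=\Av(S_i,x)$. Otherwise let $K=\varnothing$. Then $M=S_i\cup K$ lies in $S_{i+1}$, so $C\not\subseteq M$. By Lemma~\ref{lem:first} with $L=T(S_{i+1})$, the set $M$ enables a block $D\subseteq C\setminus M$. There are two cases.
\begin{itemize}
\item $D$ has a neighbor in $K$. Then $D\subseteq\comp_x(T(M))=K$.
\item $D$ has no neighbor in $K$. Then $S_i$ enables $D$ by \eqref{ax}, so $D$ lies in an active component of $T(S_i)$. That component lies in $C$, so it is the one containing $x$. Again $D\subseteq K$.
\end{itemize}
Both cases contradict $D\cap M=\varnothing$, which proves the claim.

There are at most $n$ active components at first, so there are none after $\ell+1$ halvings. Thus $S_{\ell+1}$ is stable and legal.
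\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that for all $S\subseteq F$ and $x\in F$, the initial table is safe and a $\kappa$-cover exists. Then \Complete{} returns $F$. It uses $O(\log^2 n)$ rounds.
\end{lemma}

\begin{proof}
We show that $S_i\subseteq S\subseteq F$ after $i$ iterations. If this holds for $i$, then $T(S_i)\subseteq T(S)\subseteq F$. Lemma~\ref{lem:safe} with $S'=S_i$ gives the first inclusion for $i+1$, and Lemma~\ref{lem:clear} gives the second. Now apply Lemma~\ref{lem:halve}. Each iteration takes $2\ell+2$ rounds.
\end{proof}

\subsection{Overall Analysis}

It remains to find covers. We use the following lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}[Root paths; cf.\ \cite{Epp00,DMW17}]\label{lem:paths}
Given a rooted spanning tree of a connected graph of Euler genus at most $g$, the graph has a tree decomposition in which each bag lies in the union of $2g+3$ root paths.
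\end{lemma}

Let $\cT_W$ be the tree on $W\cup U$, rooted at $x$, that consists of any spanning tree of $G[W]$ and the parent edges in $\cT$ of the vertices of $U$. The root path of $v$ in $\cT_W$ meets $U$ exactly in $P(v)$.

\begin{proof}[Proof of Theorem~\ref{thm:firegenus}]
Let $\kappa=2g+3$. The table $f_0(Z)=V\setminus Z$ is safe. Apply Lemma~\ref{lem:paths} to $G[W\cup U]$ and $\cT_W$, and intersect all bags with $U$. Each resulting bag $\beta_t$ lies in the union of $\kappa$ paths $P(v)$. Let $B_t$ contain the lowest vertex of $\beta_t$ on each of these paths that meets $\beta_t$. Then $\beta_t\subseteq Y_t$, which gives (C1) and (C2). Lemma~\ref{lem:complete} finishes the proof.
\end{proof}

\section{Block Firing on Minor-Free Graphs}\label{sec:minor}

\begin{theorem}[Block Firing on Minor-Free Graphs]\label{thm:fireminor}
Fix $h$. The final set of any block-firing system on a $K_h$-minor-free graph can be computed in $O(\log^3 n)$ rounds.
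\end{theorem}

Covers need not exist here, because one vertex can be adjacent to all of a large grid. We remove such vertices by guessing whether they fire, and we summarize the parts attached along small separators by their responses.

A graph $J$ is \emph{$k$-almost-embeddable} if $J=J_0\cup J_1\cup\dots\cup J_m$ with $m\le k$, where the following hold.
\begin{itemize}
\item $J_0$ is embedded in a surface of Euler genus at most $k$. The \emph{vortices} $J_1,\dots,J_m$ are pairwise disjoint and are assigned pairwise disjoint closed discs of the surface.
\item The disc of $J_i$ meets $J_0$ exactly in the common vertices $x_1,\dots,x_b$ of $J_0$ and $J_i$, which appear on its boundary in this order.
\item $J_i$ has a path decomposition $(\pi_1,\dots,\pi_b)$ of width at most $k$ with $x_j\in\pi_j$.
\end{itemize}
The \emph{torso} of a node of a tree decomposition is the graph induced by its bag, with every intersection with an adjacent bag made into a clique.

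\begin{theorem}[\cite{RS03}; see \cite{DMW17}]\label{thm:rs}
For every $h$ there is a $k$ such that every $K_h$-minor-free graph has a tree decomposition with the following properties. Adjacent bags share at most $k$ vertices, and every torso becomes $k$-almost-embeddable after deleting at most $k$ vertices, called its \emph{apices}.
\end{theorem}

Contracting a tree edge with nested bags adds no edge to the torso that remains. So we may again assume at most $n$ nodes. This decomposition is used only in the analysis. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:vortex}
Let $J$ be $k$-almost-embeddable, and let $\cT'$ be a rooted tree in $J$ with vertex set $V'$. Then $J[V']$ has a tree decomposition in which each bag lies in the union of $\kappa_0=(6k+7)(k+2)$ root paths of $\cT'$.
\end{lemma}

From now on we run \Partial{} with $\kappa=\kappa_0+1$.

\subsection{Partial Firing with Responses}\label{sec:hints}

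Suppose that we have a polynomial-size list $\cC$ of connected sets, each with a bounded number of neighbors. Suppose that we also have \emph{estimates} $E(C,B)$ with $R(C,B)\subseteq E(C,B)\subseteq C$ for all $C\in\cC$ and $B\subseteq N(C)$. Call $C$ \emph{exact} if $E(C,B)=R(C,B)$ for all $B$. The algorithm is not told which sets are exact.

We use the estimates to improve the initial table of $\Partial(S,x)$. For $Z\in\cP$ and $C\in\cC$, put
\[
B=N(C)\setminus(Z\setminus S),\qquad M=\bigl(E(C,B)\cup N(C)\bigr)\setminus Z.
\]
We say that $C$ \emph{excludes} a vertex $y\in C$ unless $y$ lies in a component of $M$ that meets $N(C)\cup\{x\}$. Let $f_0(Z)$ consist of the vertices outside $Z$ that no $C\in\cC$ excludes.

\begin{lemma}\label{lem:hint}
This table is safe. Moreover, suppose that $S\subseteq F$, $x\in F$, $C$ is exact and $N(C)\setminus W\subseteq Z$. Then $f_0(Z)\cap C\subseteq W$.
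\end{lemma}

\begin{proof}
Let $S'\subseteq S$ be legal and let $K=\Av_Z(S',x)$. The set $S'\cup K$ is legal and meets $N(C)$ inside $B$. By Lemma~\ref{lem:local}, $K\cap C\subseteq E(C,B)$. From any $y\in K\cap C$, follow a path in $K$ towards $x$ until it reaches $x$ or $N(C)$. This path lies in $M$, so $y$ is not excluded. Hence the table is safe.

Under the further assumptions, $N(C)\setminus Z\subseteq W$, and so $B\subseteq W\cup S\subseteq F$. Lemma~\ref{lem:local} gives $M\subseteq F$. A component of $M$ that meets $N(C)\cup\{x\}$ meets $W$, and therefore lies in $W$.
\end{proof}

\begin{lemma}\label{lem:torso}
Let $H\subseteq V$, and suppose that every component of $V\setminus H$ is an exact member of $\cC$. Suppose that $G[H]$ is a subgraph of a $k$-almost-embeddable graph $J$ in which $N(C)$ is a clique for each such component $C$. Then \Complete, run with the table above, returns $F$.
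\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:complete} and~\ref{lem:hint}, it suffices to find a $\kappa$-cover for given $S\subseteq F$ and $x\in F$. Let $V'=H\cap(W\cup U)$. If $V'$ is empty, then $W\cup U$ is exact and has no neighbors. By Lemma~\ref{lem:hint}, the single bag $U$ with $B_t=\varnothing$ is a cover.

Otherwise we project $\cT_W$ to a tree $\cT'$ on $V'$. The parent of $v\in V'$ is its nearest proper ancestor in $H$. The two are adjacent in $J$, because the path between them is an edge or has its interior in one component of $V\setminus H$. If $x\in H$, then only $x$ has no such ancestor. If $x\notin H$, then all vertices without such an ancestor lie in the clique $N(\comp_x(V\setminus H))$. In either case, choose one of them, $y$, as the root and make the others its children. The root path of $v$ in $\cT'$ meets $U$ inside $P(v)\cup\{y\}$.

Apply Lemma~\ref{lem:vortex} to $\cT'$, and let $\gamma_t$ be the intersection of bag $t$ with $U$. Take the lowest vertex of $\gamma_t$ on each of the $\kappa_0$ paths $P(v)$ that meets it, and also take $y$ if $y\in\gamma_t$. This gives $B_t\subseteq\gamma_t$ with $|B_t|\le\kappa$ and $\gamma_t\subseteq Y_t$.

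For each component $C$ of $(W\cup U)\setminus H$, the clique $N(C)$ lies in some bag $t$. Assign $C$ to one such $t$. Let $\beta_t$ be the union of $\gamma_t$ and the sets $C\setminus W$ for all $C$ assigned to $t$. This is a tree decomposition of $G[U]$. Condition (C1) holds because $\beta_s\cap\beta_t\subseteq\gamma_t$. For (C2), the set $f_0(Y_t)$ avoids $Y_t\supseteq\gamma_t$. If $C$ is assigned to $t$, then $N(C)\setminus W\subseteq\gamma_t\subseteq Y_t$, so $f_0(Y_t)$ also avoids $C\setminus W$ by Lemma~\ref{lem:hint}.
\end{proof}

\subsection{Reduction Scheme by Vertex Removal}

A \emph{piece} is a connected set $C$ with $|N(C)|\le2k$. It is determined by $N(C)$ and one of its vertices, so there are $n^{O(k)}$ pieces and they can be listed in parallel. Algorithm~\ref{alg:minor} improves estimates for all pieces at once. It guesses a set $A$ of apices and the subset $A'$ that fires, solves the rest, and keeps the result only if it is stable.

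\begin{algorithm}[H]
$E_0(C,B)\gets C$ for all pieces $C$ and all $B\subseteq N(C)$\;
\For{$j=0,\dots,2\ell$}{
 \PFor{pieces $C$, $B\subseteq N(C)$, and $A'\subseteq A\subseteq C$ with $|A|\le k$}{
  $X\gets{}$\Complete{} on the system induced on $C\setminus A$ by $B\cup A'$\;\label{line:call}
  $A'\cup X$ is a \emph{candidate} for $(C,B)$ if it is stable in the system induced on $C$ by $B$\;
 }
 $E_{j+1}(C,B)\gets$ the intersection of $E_j(C,B)$ and all candidates for $(C,B)$\;
}
\Return the union of $E_{2\ell+1}(C,\varnothing)$ over the components $C$ of $G$\;
\caption{\textsc{FireMinorFree}}\label{alg:minor}
\end{algorithm}

The call in Line~\ref{line:call} computes its own spanning forest of $G[C\setminus A]$ and uses the table of Section~\ref{sec:hints}. Its list consists of the pieces $C'\subseteq C\setminus A$. For a set $B'$ of neighbors of $C'$ in $C\setminus A$, its estimate is $E_j\bigl(C',(B\cup A'\cup B')\cap N(C')\bigr)$.

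Every candidate is stable and therefore contains $R(C,B)$. Thus $R(C,B)\subseteq E_j(C,B)$ for all $j$, even when a guess is wrong, and the estimates passed in Line~\ref{line:call} are valid.

\subsection{Overall Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:fireminor}]
Let $(H_t)$ be the decomposition from Theorem~\ref{thm:rs}. For a segment $Q$, let $I(Q)$ be the set of vertices that occur only in bags of $Q$. Let $C$ be a component of $I(Q)$. Each vertex of $N(C)$ occurs both inside and outside $Q$, so it lies in both bags of one of the at most two tree edges leaving $Q$. Hence $C$ is a piece.

We prove by induction on $j=\rank(Q)$ that $C$ is exact in $E_{j+1}$. Fix $B\subseteq N(C)$, and take $t\in Q$ from Lemma~\ref{lem:balance}. Let $A$ be the set of apices of the torso of $t$ that lie in $C$. Let $A'=A\cap R(C,B)$ and $H=(H_t\cap C)\setminus A$. Let $J$ be the torso of $t$ without its apices.

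We check the hypotheses of Lemma~\ref{lem:torso} for the graph $G[C\setminus A]$. Deleting $H$ from it leaves $C\setminus H_t$. Each component $C'$ of $C\setminus H_t$ is a component of $I(Q')$ for some component $Q'$ of $Q\setminus\{t\}$. By induction, $C'$ is exact in $E_j$. Its neighbors in $C\setminus A$ lie in $H_t$ and in a bag of $Q'$. They therefore lie in $H_t\cap H_{t'}$, where $t'$ is the neighbor of $t$ in $Q'$, and form a clique of $J$.

By Lemma~\ref{lem:torso}, Line~\ref{line:call} returns the final set of the system induced on $C\setminus A$ by $B\cup A'$. By Lemma~\ref{lem:local}, applied within the system induced on $C$ by $B$, this set is $R(C,B)\setminus A$. So $R(C,B)$ is a candidate, which completes the induction.

For the whole tree we have $I(Q)=V$, so every component of $G$ is exact in $E_{2\ell+1}$. By Lemma~\ref{lem:local}, the algorithm returns $F$. Each of its $2\ell+1$ iterations takes $O(\log^2 n)$ rounds.
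\end{proof}

\section{Winner Prediction by Block Firing}\label{sec:games}

We now reduce games to block firing. The oracle at one node of the Zielonka tree will be the algorithm for its children.

\subsection{The Firing System of a Game}

Fix a node $t$ of the Zielonka tree, and let $q=w(t)$ and $p=1-q$. Stop the game at disjoint sets $X_p$ and $X_q$, won by $p$ and $q$ respectively, so that the set $V'$ of remaining vertices lies in $\Gamma_t$. The \emph{task at $t$} is to compute $\{v\in V':\val_p(v)>0\}$ for this stopped game.

Let $G$ be the underlying undirected graph of the game. We define a system on $G[V']$. A set $X\subseteq V'$ enables a connected set $D\subseteq V'\setminus X$ in the following two cases.
\begin{enumerate}
\item[(B1)] $D=\{v\}$, and either $q$ owns $v$ and all edges from $v$ lead to $X_p\cup X$, or $q$ does not own $v$ and some edge from $v$ leads to $X_p\cup X$.
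\item[(B2)] $D\subseteq\Gamma_s$ for a child $s$ of $t$, and $p$ has value $1$ throughout $D$ in the game stopped outside $D$, where $p$ wins at $X_p\cup X$ and $q$ wins at all other vertices outside $D$.
\end{enumerate}

\begin{lemma}\label{lem:oracle}
This is a block-firing system. Its oracle can be computed in depth $O(\log n)$ together with one task at each child of $t$, all run in parallel.
\end{lemma}

\begin{proof}
Property \eqref{ax} is immediate for (B1). For (B2), let $D'$ be a component of $D\setminus Y$ with $X\cap N(D')\subseteq Y$. From a vertex of $D'$, let $p$ follow an optimal strategy for $D$. Almost surely, the play either stays in $D'$ and is won, or first leaves $D'$ to a vertex of $D\cup X\cup X_p$. That vertex lies in $Y\cup X_p$. So $Y$ enables $D'$.

To compute $T_Z(X)$, we test (B1) directly. For a child $s$, let $V_s=(V'\cap\Gamma_s)\setminus(X\cup Z)$. Stop the game outside $V_s$, with $p$ winning exactly at $X_p\cup X$. Let $M_s$ be the set of vertices of $V_s$ where $p$ has value $1$ in this game. Since $w(s)=p$, the task at $s$ computes $V_s\setminus M_s$.

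Every block that satisfies (B2) for $s$ and avoids $Z$ lies in $M_s$. Conversely, let $D$ be a component of $M_s$. An optimal strategy started in $D$ almost surely visits only vertices of value $1$, so it stays in $D$ unless it enters $X_p\cup X$. Hence $D$ satisfies (B2). So $M_s$ is exactly the union of these blocks.
\end{proof}

\begin{lemma}\label{lem:game}
The final set of this system is $F=\{v\in V':\val_p(v)>0\}$.
\end{lemma}

\begin{proof}
Let $X=\{v\in V':\val_p(v)>0\}$. A vertex enabled by $X$ through (B1) would have positive value. So would the vertices of a block enabled through (B2): player $p$ uses the strategy from (B2) until the play reaches $X_p\cup X$, and plays optimally from there. Blocks enabled by $X$ avoid $X$, so there are none. Hence $X$ is stable and $F\subseteq X$.

Conversely, let $U=V'\setminus F$. No vertex of $U$ is enabled by $F$ through (B1). So every vertex of $U$ owned by $q$ has an edge into $U\cup X_q$, and all edges from the other vertices of $U$ lead into $U\cup X_q$. Restrict the game to $U\cup X_q$. This only removes choices of $q$.

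For a child $s$, stop the restricted game also at $U\setminus\Gamma_s$, and let $q$ win there. Suppose that $p$ has positive value somewhere in this game. By Theorem~\ref{thm:det}, the vertices where $p$ has value $1$ form a nonempty subset of $U\cap\Gamma_s$. Let $D$ be one of its components. From $D$, player $p$ wins almost surely without leaving $D$. The choices of $q$ that we removed lead to $X_p\cup F$. So $F$ enables $D$ through (B2), a contradiction. Therefore $q$ has a strategy $\tau_s$ that wins this game almost surely from every vertex.

Now let $q$ play in the restricted game, in phases that cycle through the children of $t$. In phase $s$, player $q$ follows $\tau_s$ until a vertex outside $\Gamma_s$ is visited. After one more move, the next phase begins. If $t$ has no children, $q$ makes arbitrary moves of the restricted game. There are three cases.
\begin{itemize}
\item The play reaches $X_q$. Then $q$ wins.
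\item Some phase never ends. The winner does not depend on the finite prefix before this phase. By the choice of $\tau_s$, the plays of this kind that $p$ wins have probability zero.
\item Otherwise, the set of vertices visited infinitely often lies in $\Gamma_t$, but in $\Gamma_s$ for no child $s$. Then $q$ wins by Definition~\ref{def:ztree}.
\end{itemize}
So $\val_p=0$ on $U$, and $X\subseteq F$.
\end{proof}

\subsection{Overall Analysis}

\begin{proof}[Proof of Theorems~\ref{thm:genus} and~\ref{thm:minor}]
Let $e=2$ for bounded genus and $e=3$ for an excluded minor. Both classes are closed under subgraphs. By Lemma~\ref{lem:game} and Theorem~\ref{thm:firegenus} or~\ref{thm:fireminor}, the task at a node takes $O(\log^e n)$ rounds. We replace each oracle gate by the circuit of Lemma~\ref{lem:oracle}. For a subtree with $d$ levels, the depth $\Delta(d)$ then satisfies $\Delta(0)=0$ and
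\[
\Delta(d)\le O(\log^e n)\cdot\bigl(\Delta(d-1)+O(\log^2 n)\bigr).
\]
So $\Delta(d)=O(\log^{ed+2}n)$ for fixed $d$. Each level multiplies the size by a fixed polynomial.

The task at the root, with $X_p=X_q=\varnothing$, finds the vertices where $p$ has positive value. In a two-player game this solves Problem~\ref{prob:main}. In a stochastic game we also need the vertices where $q$ has positive value. Add a new root that carries all vertices and the player $p$, with the old root as its only child. This is a Zielonka tree for the same game with at most $d+1$ levels, and the task at its root finds those vertices.
\end{proof}

\section{Algorithms for Other Objectives}\label{sec:other}

The entries of Table~\ref{tab:results} come from the following Zielonka trees. Here $V$ is the vertex set of the game, and the players alternate between levels.
\begin{itemize}
\item \emph{Parity.} Take the path whose node $j$ carries the vertices of priority at most $j$ and the player $j\bmod2$, rooted at the largest priority.
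\item \emph{Generalized B\"uchi.} Player $0$ must visit each of $B_1,\dots,B_m$ infinitely often. The root belongs to player $0$ and has the children $V\setminus B_j$. The number $m$ need not be bounded.
\item \emph{GR(1)} \cite{PPS06}. The same is required only if each of the sets $A_i$ is visited infinitely often. Give each node $V\setminus B_j$ the children $V\setminus(B_j\cup A_i)$.
\item \emph{Muller.} The usual Zielonka tree \cite{Zie98} has strictly decreasing nonempty color sets along every branch, so it has at most $c$ levels.
\item \emph{Streett and Rabin.} For every $i$, the Streett player must visit $B_i$ infinitely often if $A_i$ is visited infinitely often. The root has the children $V\setminus B_i$. Each has the single child $V\setminus(B_i\cup A_i)$, where we recurse on the other $r-1$ pairs.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
A minor-closed class that omits some graph omits some $K_h$, so Theorem~\ref{thm:minor} applies. On all graphs, the problem is in $\PP$ for fixed $d$ \cite{Zie98}. It is $\PP$-hard because alternating reachability is \cite{Imm81}: make the target absorbing, give it priority $2$, and give all other vertices priority $1$.
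\end{proof}

A Markov decision process is a game in which player $1$ owns no vertex. An \emph{end component} is a strongly connected set that contains a successor of each of its vertices and all successors of its random vertices.

\begin{corollary}[End Components]
For fixed $h$, the maximal end components of a Markov decision process on a $K_h$-minor-free graph can be computed in $\NC$.
\end{corollary}

\begin{proof}
Under any strategy, the vertices visited infinitely often almost surely form an end component. Inside an end component, player $0$ can visit every vertex infinitely often almost surely \cite{dA97}. So $u$ and $v$ lie in a common end component exactly when player $0$ has value $1$ at $u$ for the generalized B\"uchi objective with sets $\{u\}$ and $\{v\}$. Apply Theorem~\ref{thm:minor} to all pairs in parallel.
\end{proof}

\begin{thebibliography}{CCM$^+$23}\small
\bibitem[BL69]{BL69} J.~R. B\"uchi and L.~H. Landweber. Solving sequential conditions by finite-state strategies. \emph{Trans. Amer. Math. Soc.} 138, 1969.
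\bibitem[Bod88]{Bod88} H.~L. Bodlaender. NC-algorithms for graphs with small treewidth. \emph{WG}, 1988.
\bibitem[CCM$^+$23]{CCM23} R.~Chang, J.~Chen, I.~Munro, R.~Peng, Q.~Shi, and Z.~Zheng. Sandpile prediction on undirected graphs. arXiv preprint, 2023.
\bibitem[Cha07]{Cha07} K.~Chatterjee. Concurrent games with tail objectives. \emph{Theoret. Comput. Sci.} 388, 2007.
\bibitem[CJK$^+$17]{CJK17} C.~S. Calude, S.~Jain, B.~Khoussainov, W.~Li, and F.~Stephan. Deciding parity games in quasipolynomial time. \emph{STOC}, 2017.
\bibitem[dA97]{dA97} L.~de~Alfaro. \emph{Formal Verification of Probabilistic Systems}. PhD thesis, Stanford University, 1997.
\bibitem[DG22]{DG22} S.~Datta and C.~Gupta. Evaluating monotone circuits on surfaces. ECCC TR22-147, 2022.
\bibitem[DK95]{DK95} A.~L. Delcher and S.~R. Kosaraju. An NC algorithm for evaluating monotone planar circuits. \emph{SIAM J. Comput.} 24, 1995.
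\bibitem[DMW17]{DMW17} V.~Dujmovi\'c, P.~Morin, and D.~R. Wood. Layered separators in minor-closed graph classes with applications. \emph{J. Combin. Theory Ser. B} 127, 2017.
\bibitem[EJ91]{EJ91} E.~A. Emerson and C.~S. Jutla. Tree automata, mu-calculus and determinacy. \emph{FOCS}, 1991.
\bibitem[Epp00]{Epp00} D.~Eppstein. Diameter and treewidth in minor-closed graph families. \emph{Algorithmica} 27, 2000.
\bibitem[FLP10]{FLP10} A.~Fey, L.~Levine, and Y.~Peres. Growth rates and explosions in sandpiles. \emph{J. Stat. Phys.} 138, 2010.
\bibitem[FS13]{FS13} J.~Fearnley and S.~Schewe. Time and parallelizability results for parity games with bounded tree and DAG width. \emph{Log. Methods Comput. Sci.} 9, 2013.
\bibitem[Gan15]{Gan15} M.~Ganardi. Parity games of bounded tree- and clique-width. \emph{FoSSaCS}, 2015.
\bibitem[GG06]{GG06} A.~Gajardo and E.~Goles. Crossing information in two-dimensional sandpiles. \emph{Theoret. Comput. Sci.} 369, 2006.
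\bibitem[GH10]{GH10} H.~Gimbert and F.~Horn. Solving simple stochastic tail games. \emph{SODA}, 2010.
\bibitem[GTW02]{GTW02} E.~Gr\"adel, W.~Thomas, and T.~Wilke, editors. \emph{Automata, Logics, and Infinite Games}. LNCS 2500, 2002.
\bibitem[Imm81]{Imm81} N.~Immerman. Number of quantifiers is better than number of tape cells. \emph{J. Comput. System Sci.} 22, 1981.
\bibitem[LMS09]{LMS09} N.~Limaye, M.~Mahajan, and J.~Sarma. Upper bounds for monotone planar circuit value and variants. \emph{Comput. Complexity} 18, 2009.
\bibitem[Mar98]{Mar98} D.~A. Martin. The determinacy of Blackwell games. \emph{J. Symbolic Logic} 63, 1998.
\bibitem[McN93]{McN93} R.~McNaughton. Infinite games played on finite graphs. \emph{Ann. Pure Appl. Logic} 65, 1993.
\bibitem[Obd03]{Obd03} J.~Obdr\v{z}\'alek. Fast mu-calculus model checking when tree-width is bounded. \emph{CAV}, 2003.
\bibitem[PPS06]{PPS06} N.~Piterman, A.~Pnueli, and Y.~Sa'ar. Synthesis of reactive(1) designs. \emph{VMCAI}, 2006.
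\bibitem[RS03]{RS03} N.~Robertson and P.~D. Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B} 89, 2003.
\bibitem[Yan91]{Yan91} H.~Yang. An NC algorithm for the general planar monotone circuit value problem. \emph{SPDP}, 1991.
\bibitem[Zie98]{Zie98} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoret. Comput. Sci.} 200, 1998.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Let $c$ be a centroid of $Q$, so that all components of $Q\setminus\{c\}$ have size at most $|Q|/2$. A segment of that size has smaller rank than $Q$. If $|\partial Q|\le1$, take $t=c$.

Otherwise, let $a,b\in Q$ be the nodes adjacent to the two outside neighbors, and let $t$ be the node of the $a$--$b$ path closest to $c$. No component of $Q\setminus\{t\}$ contains both $a$ and $b$, so every component is a segment. A component that avoids $c$ has size at most $|Q|/2$. A component that contains $c$ contains neither $a$ nor $b$. It has only one outside neighbor, so its rank is smaller as well.
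\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
We may assume that the graph has an edge. Take a cellular embedding in a surface of Euler genus $g'\le g$. Put a new vertex in each face and join it to all corners of the face, so that every face becomes a triangle. Attach each new vertex to the spanning tree as a leaf. We will delete the new vertices from the bags at the end.

The complement of a tree in the surface is connected. So the duals of the non-tree edges contain a spanning tree $\mathcal D$ of the dual graph. By Euler's formula, exactly $g'$ edges belong neither to the spanning tree nor to $\mathcal D$. Call them \emph{leftover} edges. The decomposition is indexed by $\mathcal D$. The bag of a face is the union of the root paths of its three corners and of all endpoints of leftover edges. Every edge lies in the bag of an incident face.

It remains to show that the bags containing a vertex $v$ form a subtree. If the subtree below $v$, including $v$, contains an endpoint of a leftover edge, then $v$ lies in all bags. Otherwise, the bags containing $v$ are those of the faces that touch this subtree. The boundary of a thin neighborhood of the subtree is a closed curve through exactly these faces. It crosses no leftover edge. The only tree edge that it can cross is the parent edge of $v$, and it crosses that edge once. Cutting the curve there leaves a walk in $\mathcal D$ through exactly these faces.
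\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vortex}]
Call the vertices that $J_0$ shares with a vortex \emph{boundary vertices}. Form a graph $J^*$ as follows. Start from the subgraph of $J_0$ induced by the boundary vertices and the vertices of $V'$ in $J_0$. In each disc, add the path $x_1x_2\cdots x_b$ and a \emph{hub} adjacent to all the $x_j$. Add a vertex $z$ adjacent to every hub. If the root of $\cT'$ is a non-boundary vertex of $J_0$, join it to $z$ too. Each edge at $z$ costs at most one handle, so $J^*$ has Euler genus at most $3k+2$.

Define a spanning tree of $J^*$ rooted at $z$. The neighbors of $z$ are its children, and each boundary vertex is a child of its hub. Every other vertex keeps its parent in $\cT'$. This is possible because such a vertex lies in no vortex, so its parent edge is an edge of $J_0$. Each root path of this tree contains at most one boundary vertex, and its vertices in $V'$ lie on one root path of $\cT'$.

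By Lemma~\ref{lem:paths}, $J^*$ has a tree decomposition in which each bag lies in the union of $6k+7$ of these root paths. To every bag that contains a boundary vertex $x_j$, add the vortex bag $\pi_j$. Then intersect all bags with $V'$. Each of the $6k+7$ paths contributes one root path of $\cT'$ and at most $k+1$ further vertices. So each bag lies in the union of $(6k+7)(k+2)$ root paths of $\cT'$.

Every vertex and edge of $J[V']$ lies in some bag. A vertex of a vortex lies in $\pi_j$ for an interval of indices $j$. The corresponding vertices $x_j$ form a path in $J^*$, so the bags that contain one of them form a subtree. These are exactly the new bags that contain the vertex. Hence we have a tree decomposition of $J[V']$.
\end{proof}

\end{document}
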